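# A short proof of the Chelkak–Korotyaev theorem for the perturbed harmonic oscillator on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak and Korotyaev characterized the Dirichlet eigenvalues and norming constants of $-d^2/dx^2+x^2+q$ on $\mathbb R_+$ for $q',xq\in L^2$. They proved that the spectral map is a real-analytic isomorphism. We give a short proof of the full theorem from textbook facts. It uses neither the whole-line inverse theorem nor turning-point asymptotics. We also correct a factor 2 in the statement.

## 1. Introduction

### The theorem

Let $\mathbf H$ be the space of real $q\in L^2(\mathbb R_+)$ with $q',xq\in L^2(\mathbb R_+)$. Let $\sigma_0(q)<\sigma_1(q)<\cdots$ be the eigenvalues of
$$T_D(q)f=-f''+(x^2+q)f,\qquad f(0)=0,$$
in $L^2(\mathbb R_+)$, and let $u_n$ be the normalized eigenfunctions. The norming constants and the spectral measure are
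$$\nu_n(q)=2\log|u_n'(0)|,\qquad \rho_q=\sum_{n\ge0}e^{\nu_n(q)}\delta_{\sigma_n(q)}.$$
For $q=0$ we have $\sigma_n=4n+3$ and $\nu_n=\nu_n^0:=\log\frac{4(2n+1)!}{\sqrt\pi\,4^n(n!)^2}$.

Write $\langle n\rangle=1+|n|$. Let $\ell^2_s$ be the space of sequences with $\sum_{n\ge0}\langle n\rangle^{2s}|h_n|^2<\infty$. We identify a sequence $h$ with the power series $h(z)=\sum h_nz^n$ and put
$$\mathcal H=\{h:\sqrt{1-z}\,h(z)\in\ell^2_{3/4}\},\qquad \|h\|_{\mathcal H}=\|\sqrt{1-z}\,h\|_{\ell^2_{3/4}},$$
$$\mathcal S_D=\{\mu\in\mathcal H:\ 4n+3+\mu_n\text{ is strictly increasing}\}.$$
Define sequences $\mu(q)$ and $r(q)$ by
$$\sigma_n(q)=4n+3+\mu_n(q),\qquad \nu_n(q)=\nu_n^0-\frac{q(0)}{4(2n+1)}+r_n(q).\tag{1}$$

**Theorem** (Chelkak–Korotyaev [CK, Theorem 1.3]). *For every $q\in\mathbf H$ we have $\mu(q)\in\mathcal S_D$ and $r(q)\in\ell^2_{3/4}$. The map*
$$\Phi:q\mapsto(\mu(q),\,q(0),\,r(q))$$
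*is a real-analytic isomorphism of $\mathbf H$ onto $\mathcal S_D\times\mathbb R\times\ell^2_{3/4}$.*

As in [CK], this means that $\Phi$ is bijective and extends near each point to a biholomorphic map between complex neighbourhoods.

**The constant in (1).** The arXiv text of [CK] has $2(2n+1)$ in place of $4(2n+1)$. This is a normalization slip. Formula (2.1) there reads $\nu_n=2\log(-\psi_+'/\dot\psi_+)$, whereas its proof gives $\nu_n=\log(-\psi_+'/\dot\psi_+)$. The later computations therefore concern $2\nu_n$, and multiplying (1) by 2 gives the printed coefficient. Since $\{1/(2n+1)\}\notin\ell^2_{3/4}$, only one coefficient can be correct for $\nu_n$ itself. Ours agrees with the earlier preprint [CK0].

### Previous work and what is new

The only proof I know is that of [CK], with its earlier form [CK0]. It follows the scheme of Pöschel and Trubowitz [PT] and rests on the whole-line theory of Chelkak, Kargaev and Korotyaev [CKK1, CKK2]; see also [C]. From that theory it takes uniform estimates of Weber functions, second-order asymptotics of the perturbed solutions, and the characterization of the spectra of even potentials from the 64-page paper [CKK2].

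We keep the general plan of [PT], a Fredholm argument combined with explicit deformations. Three changes make the proof short.

1. **Eigenvalues (§3).** The delicate point is a cancellation in the second-order perturbation term. We obtain it from Bessel's inequality for Laguerre functions. This replaces all the sharp high-energy analysis of solutions.
2. **Norming constants (§4).** They need no separate asymptotic analysis. An exact formula expresses them through the Dirichlet and Neumann eigenvalues, and Hardy's inequality controls its nonlinear part. The required trace formula comes from the same computation.
3. **Inversion (§§5–6).** One deformation moves an atom of $\rho_q$ to any free position and gives it any weight. It proves both that the derivative is invertible and that $\Phi$ is onto. No biorthogonality relations are needed, and the theorem of [CKK2] on even potentials becomes a corollary.

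Lemma 1 is known from [CKK2, CK0], and Lemma 6 is the classical Borg–Marchenko theorem. Both are proved here. No result of [C, CK, CK0, CKK1, CKK2] is assumed.

### Textbook facts used

**Hermite functions** [F, Ch. 1]. The normalized Hermite functions $e_n$ satisfy $-e_n''+x^2e_n=(2n+1)e_n$ and
$$xe_n+e_n'=\sqrt{2n}\,e_{n-1},\qquad xe_n-e_n'=\sqrt{2n+2}\,e_{n+1},\tag{2}$$
$$|e_{2n}(0)|\asymp\langle n\rangle^{-1/4},\qquad |e_{2n+1}'(0)|\asymp\langle n\rangle^{1/4}.\tag{3}$$
Mehler's formula states that, for $|w|<1$,
$$\sum_n e_n(x)e_n(y)w^n=\frac1{\sqrt{\pi(1-w^2)}}\exp\frac{4xyw-(1+w^2)(x^2+y^2)}{2(1-w^2)}.\tag{4}$$
We also have
$$\int_{\mathbb R}e^{i\xi x}e_ne_{n+j}\,dx=\sqrt{\tfrac{n!}{(n+j)!}}\,\Big(\frac{i\xi}{\sqrt2}\Big)^je^{-\xi^2/4}L_n^{(j)}(\xi^2/2).\tag{5}$$
For fixed $j\ge0$, the functions (5) are orthonormal in $L^2(\mathbb R,\frac12|\xi|\,d\xi)$. This is the orthogonality relation for the Laguerre polynomials $L_n^{(j)}$.

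**Analyticity** [PT, Appendices A, B; K]. A locally bounded map from an open subset of a complex Banach space into a Hilbert space is analytic if its compositions with a point-separating family of bounded functionals are analytic. We also use the analytic inverse function theorem, the Fredholm alternative, and perturbation theory for a simple isolated eigenvalue.

**Weyl theory** [T, Ch. 9]. Let $\varphi,\vartheta$ solve $-f''+(x^2+q)f=\lambda f$ with $\varphi(0)=\vartheta'(0)=0$ and $\varphi'(0)=\vartheta(0)=1$. They are entire in $\lambda$, of order at most $1/2$. Let $\psi=\vartheta+m_q(\lambda)\varphi$ be the solution in $L^2(\mathbb R_+)$.

The function $m_q$ is real meromorphic and maps the upper half-plane into itself. Its zeros are the Neumann eigenvalues, its poles are the $\sigma_n$, and all are simple. The measure in its Herglotz representation is $\rho_q$. Thus $m_q(\lambda)\sim e^{\nu_n}/(\sigma_n-\lambda)$ near $\sigma_n$, and $\rho_q$ determines $m_q$ up to an affine function.

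For fixed $x>0$ and $\lambda\to\pm i\infty$, we have $\varphi\sim\sin(\sqrt\lambda x)/\sqrt\lambda$, and the diagonal Green function $\varphi\psi$ tends to $0$.

## 2. The linear problem

Extend $q\in\mathbf H$ evenly to $\mathbb R$ and use the norm
$$\|q\|^2=\int_{\mathbb R}(|q'|^2+x^2|q|^2)=\sum_n(2n+1)|(q,e_n)|^2.\tag{6}$$
It controls $\|q\|_{L^2}$ and $\|q\|_\infty$. For a function $v$ on $\mathbb R$ write $v_{nm}=\int_{\mathbb R}ve_ne_m$. To a sequence $h$ we associate
$$\mu_n=h_{2n+1},\qquad \tau_n=h_{2n}-h_{2n+1}.$$
In §§2–3, functions and sequences may be complex.

**Lemma 1.**

(a) *The inclusion $\ell^2_{3/4}\subset\mathcal H$ is continuous. For $h\in\mathcal H$,*
$$|h_n|\lesssim\langle n\rangle^{-1/2}\|h\|_{\mathcal H},\qquad\|(1-z)h\|_{\ell^2_{3/4}}\lesssim\|h\|_{\mathcal H}.$$

(b) *The map $h\mapsto(\mu,\tau)$ is an isomorphism $\mathcal H\to\mathcal H\times\ell^2_{3/4}$.*

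(c) *The map $D:q\mapsto\{q_{nn}\}$ is an isomorphism $\mathbf H\to\mathcal H$.*

*Proof.* We have $\ell^2_{3/4}\subset\ell^1$ and $\langle n\rangle^{3/4}\le\langle k\rangle^{3/4}+\langle n-k\rangle^{3/4}$. By Young's inequality, $\ell^2_{3/4}$ is a Banach algebra of power series. It contains $\sqrt{1\pm z}$, whose coefficients are $O(n^{-3/2})$. Put $f=\sqrt{1-z}\,h$.

(a) The inclusion and the second bound follow from the algebra property. Also $|h_n|\lesssim\sum_{k\le n}\langle n-k\rangle^{-1/2}|f_k|$. The terms $k\le n/2$ contribute $O(n^{-1/2})$. By Cauchy–Schwarz, the others contribute $O(n^{-3/4}\log^{1/2}n)$.

(b) Put $F=\sqrt{1-z}\,\mu$. Since $h(z)=(1+z)\mu(z^2)+\tau(z^2)$, we have
$$f(z)=\sqrt{1+z}\,F(z^2)+\sqrt{1-z}\,\tau(z^2).$$
The inverse relations are
$$2zF(z^2)=\sqrt{1+z}\,f(z)-\sqrt{1-z}\,f(-z),\qquad 2z\tau(z^2)=\sqrt{1+z}\,f(-z)-\sqrt{1-z}\,f(z).$$
All these operations are bounded on $\ell^2_{3/4}$.

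(c) Compare (4) at $(x,x)$ and $w=z$ with (4) at $(\sqrt2x,0)$ and $w^2=-z$. This gives
$$\sqrt{1-z}\sum_ne_n(x)^2z^n=\sum_ke_{2k}(0)\,e_{2k}(\sqrt2x)\,(-z)^k.$$
So for $h=Dq$ we get $f_k=(-1)^ke_{2k}(0)\int q(x)e_{2k}(\sqrt2x)\,dx$. By (6), applied to $q(x/\sqrt2)$, these integrals define an isomorphism $\mathbf H\to\ell^2_{1/2}$. Now use (3). ∎

## 3. The eigenvalues

In this section, implied constants are uniform for $q$ in a bounded subset of the complexification of $\mathbf H$. The functions $|q|$ and $|q|^2$ then lie in a bounded subset of $\mathbf H$. Lemma 1(a),(c) gives
$$\int|q|e_n^2\lesssim\langle n\rangle^{-1/2},\qquad\sum_m|q_{nm}|^2=\int|q|^2e_n^2\lesssim\langle n\rangle^{-1/2},\qquad|q_{nm}|\lesssim(\langle n\rangle\langle m\rangle)^{-1/4}.\tag{7}$$
The last bound follows from the first by Cauchy–Schwarz.

The key estimate says that the matrix $(q_{nm})$ varies slowly along its diagonals. Formula (5) has been used before to bound individual matrix elements, for example in [E]. We use only its orthogonality.

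**Lemma 2.** *If $j$ is even and $2\le j\le N/2$, then*
$$\sum_{N\le n<2N}|q_{n,n+j}-q_{n-j,n}|^2\lesssim(j/N)^{3/2}.$$

*Proof.* By Plancherel's theorem and Bessel's inequality for the system (5), every $v\in L^2(\mathbb R)$ satisfies
$$\sum_n|v_{n,n+j}|^2\lesssim\int|\hat v(\xi)|^2\frac{d\xi}{|\xi|},\tag{8}$$
with a constant independent of $j$.

Fix a smooth even $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $R=(N/j)^{1/2}$. Split $q=u+w$, where $\hat u(\xi)=\chi(\xi/R)\hat q(\xi)$. Then $\|u\|\lesssim1$.

For the high frequencies, (8) gives
$$\sum_n|w_{n,n+j}|^2\lesssim R^{-3}\int\xi^2|\hat q|^2\lesssim(j/N)^{3/2}.$$
This proves the claim for $w$.

For the low frequencies put $v=(xu)'$. Then $\hat v=-\xi\hat u'$ is supported in $[-2R,2R]$, so (8) gives $\sum_i|v_{i,i+j}|^2\lesssim R$. By (2),
$$-x(e_ne_m)'=\sqrt{(n+1)(m+1)}\,e_{n+1}e_{m+1}-\sqrt{nm}\,e_{n-1}e_{m-1}.$$
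Multiply by $u$ and integrate. With $d_i=u_{i,i+j}$ and $\beta_i=\sqrt{i(i+j)}$, we get
$$v_{i,i+j}=\beta_{i+1}d_{i+1}-\beta_id_{i-1}.$$
For $N/2\le i\le2N$ we have $\beta_i\asymp N$ and $\beta_{i+1}-\beta_i=O(1)$. Also $d_{i-1}=O(N^{-1/2})$, by (7) for $u$. Hence
$$\sum_{N/2\le i\le2N}|d_{i+1}-d_{i-1}|^2\lesssim N^{-2}R.$$
The difference $d_n-d_{n-j}$ is a sum of $j/2$ such differences. Therefore
$$\sum_{N\le n<2N}|d_n-d_{n-j}|^2\lesssim j^2N^{-2}R=(j/N)^{3/2}.\qquad∎$$

For real $q$, let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $-d^2/dx^2+x^2+q$ on the whole line. By parity, $\lambda_{2n+1}=\sigma_n$, and the $\lambda_{2n}$ are the Neumann eigenvalues on $\mathbb R_+$. Put $h_n(q)=\lambda_n-2n-1$. **Fix $s$ with $3/4<s<4/5$.**

**Proposition 3.** *We have $h(q)=Dq+K(q)$, where $K:\mathbf H\to\ell^2_s$ is real-analytic and $dK(0)=0$.*

*Proof.* **Step 1: expansion to second order.** We use the usual Feshbach–Schur reduction. Let $n$ be large. Suppose that $\lambda=2n+1+\zeta$, with $|\zeta|\le1$, is an eigenvalue with eigenfunction $f$. Put
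$$c=(f,e_n),\qquad S=\sum_{m\ne n}\frac{(\cdot,e_m)e_m}{2m+1-\lambda}.$$
The eigenvalue equation says that $f=ce_n-Sqf$ and $c\zeta=\int qfe_n$.

Write $q=ab$ with $|a|=|b|=|q|^{1/2}$. By (7),
$$\|bSa\|\lesssim\sum_{m\ne n}\frac{\langle m\rangle^{-1/2}}{|m-n|}\lesssim n^{-1/2}\log n.$$
Since $(1+bSa)bf=c\,be_n$, the equality $c=0$ would force $bf=0$ and then $f=0$. So $c\ne0$, and
$$\zeta=\int ae_n\,(1+bSa)^{-1}be_n=q_{nn}+\sum_{m\ne n}\frac{q_{nm}^2}{2(n-m)+\zeta}+O(n^{-3/2}\log^2n).$$
The first equality gives $\zeta=O(n^{-1/2})$. By (7), deleting $\zeta$ from the denominators then costs $O(n^{-3/2}\log n)$. Thus
$$\zeta=q_{nn}+E_n+O(n^{-3/2}\log^2n),\qquad E_n=\sum_{m\ne n}\frac{q_{nm}^2}{2(n-m)}.\tag{9}$$

In particular, for $q$ in a complex ball about $0$ and all large $n$, the circle $|\zeta|=1$ contains no eigenvalue. Its Riesz projection is analytic in $q$ and has rank one, as at $q=0$. So the circle encloses exactly one eigenvalue, which is analytic in $q$. For real $q$ this eigenvalue is $\lambda_n(q)$, because $\lambda_n(tq)$ cannot cross the circle for $0\le t\le1$.

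**Step 2: cancellation in $E_n$.** Let $N\le n<2N$ with $N$ large, and put $J=N^{4/5}$. By (7), the terms with $|m-n|>J$ contribute $O(J^{-1}N^{-1/2})$ to $E_n$.

Pair the remaining terms $m=n\pm j$. Only even $j$ occur, because $q$ is even. Their sum is
$$\sum_{j\le J}\frac{q_{n-j,n}-q_{n,n+j}}{2j}\,(q_{n-j,n}+q_{n,n+j}).$$
Cauchy–Schwarz, the middle bound in (7), and Lemma 2 give
$$\sum_{N\le n<2N}|E_n|^2\lesssim J^{-2}+N^{-1/2}\sum_{j\le J}j^{-2}(j/N)^{3/2}\lesssim J^{-2}+N^{-2}J^{1/2}\lesssim N^{-8/5}.$$

Sum over dyadic $N$ and use (9). Since $s<4/5$, the tail of $K(q)$ is bounded in $\ell^2_s$, uniformly on the ball. The finitely many remaining eigenvalues are simple at each real $q$, hence analytic nearby. The analyticity criterion now shows that $K$ is real-analytic. Finally, $dK(0)=0$ is the first-order perturbation formula $d\lambda_n(0)q=q_{nn}$. ∎

It follows that $h(q)$ belongs to the open set
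$$\mathcal S=\{h\in\mathcal H:\ 2k+1+h_k\text{ is strictly increasing}\}.$$
By Lemma 1(b), $\mu(q)\in\mathcal S_D$.

## 4. The norming constants

Recovering norming constants from two spectra is a classical idea [LG]. We use Krein's product representation of a meromorphic Herglotz function [L, Ch. VII], and include its proof. For $k\ne2n+1$ put
$$\Delta_{nk}=\frac{h_{2n+1}-h_k}{2(2n+1-k)}.$$
Alternating series in $k$ are summed in pairs $k=2m,\,2m+1$.

**Lemma 4.** *Let $q\in\mathbf H$ and $h=h(q)$. Then*
$$m_q(-t)=-\sqrt t\,\Big(1+\frac{q(0)+o(1)}{2t}\Big)\qquad(t\to+\infty),\tag{10}$$
$$q(0)=2\sum_m\tau_m,\qquad\nu_n(q)-\nu_n^0=\sum_{k\ne2n+1}(-1)^k\log(1+\Delta_{nk}).\tag{11}$$

*Proof.* Put $V=x^2+q$ and $g(y)=\psi(y/\sqrt t,-t)$. Then
$$g''-g=t^{-1}V(y/\sqrt t)\,g,\qquad g(0)=1,\quad g(\infty)=0.$$
For large $t$, the maximum principle gives first $0\le g\le e^{-y/2}$ and then $g-e^{-y}=O(1/t)$. Multiply the equation by $e^{-y}$ and integrate. By dominated convergence,
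$$-g'(0)-1=\frac1t\int_0^\infty V(y/\sqrt t)\,g\,e^{-y}\,dy=\frac{q(0)+o(1)}{2t}.$$
This is (10).

For any $h\in\mathcal S$, put $\lambda_k=2k+1+h_k$ and
$$P_h(\lambda)=\prod_{n\ge0}\frac{4n+3}{4n+1}\cdot\frac{\lambda_{2n}-\lambda}{\lambda_{2n+1}-\lambda}.$$
The factors are $1+O(|\tau_n|/n+n^{-2})$ locally uniformly, so the product converges. For $\operatorname{Im}\lambda>0$, the argument of the $n$-th factor is minus the angle that $[\lambda_{2n},\lambda_{2n+1}]$ subtends at $\lambda$. These intervals are disjoint, so $-\pi<\arg P_h<0$.

For $h=h(q)$, the quotient $m_q/P_h$ is real, entire and zero-free. Its logarithm has bounded imaginary part in the upper half-plane, hence everywhere by symmetry. So $m_q=c_qP_h$ with a constant $c_q<0$.

Let $P_0$ be the product for $h=0$. Since $\sum(|\tau_n|+|\mu_n|/\langle n\rangle)<\infty$, dominated convergence gives
$$\frac{P_h(-t)}{P_0(-t)}=\prod_n\Big(1+\frac{(4n+3+t)\tau_n+2\mu_n}{(\lambda_{2n+1}+t)(4n+1+t)}\Big)=1+\frac{\sum\tau_n+o(1)}t.\tag{12}$$
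Comparison with (10) yields $c_q=c_0$ and $q(0)=2\sum\tau_n$.

Finally, divide the residue of $c_0P_h$ at $\lambda_{2n+1}$ by the residue of $c_0P_0$ at $4n+3$. Since $\lambda_{2n+1}-\lambda_k=2(2n+1-k)(1+\Delta_{nk})$, this gives the second formula in (11). ∎

By (1) and (11), $r(q)=\mathcal Lh+Q(h)$ at $h=h(q)$, where
$$(\mathcal Lh)_n=\sum_{k\ne2n+1}(-1)^k\Delta_{nk}+\frac{\sum_m\tau_m}{4n+2},\qquad Q_n(h)=\sum_{k\ne2n+1}(-1)^k\big(\log(1+\Delta_{nk})-\Delta_{nk}\big).$$

**Lemma 5.**

(a) *The map $Q:\mathcal S\to\ell^2_s$ is real-analytic.*

(b) *The linear map $M:h\mapsto(\mu,\,2\sum\tau_m,\,\mathcal Lh)$ is an isomorphism of $\mathcal H$ onto $Y:=\mathcal H\times\mathbb R\times\ell^2_{3/4}$.*

*Proof.* (a) The number $1+\Delta_{nk}$ is an average of half-gaps $(\lambda_{i+1}-\lambda_i)/2$. On a small complex neighbourhood of a point of $\mathcal S$, the real parts of these half-gaps have a positive lower bound. There $|Q_n|\lesssim\sum_k|\Delta_{nk}|^2$.

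We use Lemma 1(a). The terms $k\le n$ contribute $O(\langle n\rangle^{-2}\log(n+2))$. For $k>n$, Hardy's inequality on each side of $2n+1$ gives
$$\sum_{k>n,\ k\ne 2n+1}|\Delta_{nk}|^2\lesssim\sum_{i>n}|h_i-h_{i-1}|^2\lesssim\langle n\rangle^{-3/2}.$$
So $Q$ is locally bounded in $\ell^2_s$. Each $Q_n$ is a locally uniformly convergent series of analytic functions, so $Q$ is analytic.

(b) Substitute $h_{2m}=\mu_m+\tau_m$ and $h_{2m+1}=\mu_m$. This gives $-4\mathcal Lh=\mathcal A\tau+\mathcal B\mu$, where
$$(\mathcal A\tau)_n=\sum_{m\ge0}\tau_m\Big(\frac1{n-m+\frac12}-\frac1{n+\frac12}\Big),$$
$$(\mathcal B\mu)_n=\sum_{m\ge0,\ m\ne n}c_{n-m}(\mu_n-\mu_m),\qquad c_j=\frac1{j(2j+1)}.$$
By Lemma 1(b), it suffices to prove the following two claims.

*Claim 1: the map $\tau\mapsto(\sum\tau_m,\mathcal A\tau)$ is an isomorphism $\ell^2_{3/4}\to\mathbb R\times\ell^2_{3/4}$.*

Both $\{\sqrt2e_{2n}\}$ and $\{\sqrt2e_{2l+1}\}$ are orthonormal bases of $L^2(\mathbb R_+)$. Their transition matrix, which also appears in [CK, §3], is therefore unitary. Integrating the derivative of the Wronskian gives
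$$U_{ln}=2\int_0^\infty e_{2l+1}e_{2n}=\frac{e_{2l+1}'(0)\,e_{2n}(0)}{2(l-n+\frac12)}.$$
Consequently,
$$(\mathcal A\tau)_n=-\frac1{n+\frac12}\sum_{l\ge0}\frac{(l+1)\tau_{l+1}}{l-n+\frac12}=-\frac2{(n+\frac12)e_{2n}(0)}\sum_{l\ge0}U_{ln}\frac{(l+1)\tau_{l+1}}{e_{2l+1}'(0)}.$$
By (3), this writes $(\tau_1,\tau_2,\dots)\mapsto\mathcal A\tau$ as a composition of isomorphisms $\ell^2_{3/4}\to\ell^2\to\ell^2\to\ell^2_{3/4}$. The sum $\sum\tau_m$ then determines $\tau_0$.

*Claim 2: $\mathcal B:\mathcal H\to\ell^2_{3/4}$ is bounded.*

Put $\mu_m=0$ for $m<0$, and let $d_m=\mu_m-\mu_{m-1}$. By Lemma 1(a), $d\in\ell^2_{3/4}$ and $\sum d_m=0$. Including the indices $m<0$ in $(\mathcal B\mu)_n$ adds $\mu_n\sum_{j>n}c_j=O(\langle n\rangle^{-3/2})$, which lies in $\ell^2_{3/4}$.

By telescoping, the enlarged sum equals $\sum_{i\in\mathbb Z}\kappa_id_{n-i}$, where
$$\kappa_i=\sum_{j>i}c_j\quad(i\ge0),\qquad\kappa_i=-\sum_{j\le i}c_j\quad(i<0).$$
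In both cases $\kappa_i=\frac1{2i+1}+O(\langle i\rangle^{-2})$. Since $\sum d_m=0$, the main term contributes exactly $\frac12\mathcal Ad$, which Claim 1 controls. Convolution with the remainder is bounded on $\ell^2_{3/4}$, because $\langle n\rangle\le\langle i\rangle\langle n-i\rangle$ and $\sum\langle i\rangle^{3/4-2}<\infty$. ∎

We have proved that $r(q)\in\ell^2_{3/4}$, and that
$$\Phi(q)=Mh(q)+\big(0,0,Q(h(q))\big)\tag{13}$$
is a real-analytic map $\mathbf H\to Y$.

## 5. Uniqueness, and moving one atom

**Lemma 6** (Borg–Marchenko). *If $p,q\in\mathbf H$ and $\rho_p=\rho_q$, then $p=q$.*

*Proof* (Bennewitz [B]). The difference $m_p-m_q$ is affine, so it vanishes by (10). Hence, for fixed $x>0$,
$$\varphi_p\vartheta_q-\vartheta_p\varphi_q=\frac{\varphi_p}{\varphi_q}\,\varphi_q\psi_q-\frac{\varphi_q}{\varphi_p}\,\varphi_p\psi_p.$$
The left side is entire in $\lambda$, of order at most $1/2$. The right side tends to $0$ as $\lambda\to\pm i\infty$. By the Phragmén–Lindelöf principle, both vanish identically. Thus $\vartheta_p/\varphi_p=\vartheta_q/\varphi_q$ for nonreal $\lambda$. Differentiating in $x$ gives $\varphi_p^2=\varphi_q^2$, so $p=q$. ∎

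The next lemma applies the double commutation method [GL, GT] twice: once to insert an eigenvalue and once to remove another.

**Lemma 7.** *Let $q\in\mathbf H$, and let $a\delta_\sigma$ be an atom of $\rho_q$. For every real $\lambda$ outside the spectrum of $T_D(q)$ and every $b>0$, there is $p\in\mathbf H$ with*
$$p(0)=q(0),\qquad\rho_p=\rho_q-a\delta_\sigma+b\delta_\lambda.$$
*The map $(\lambda,b)\mapsto p\in\mathbf H$ is real-analytic.*

*Proof.* Write $\varphi_E=\varphi(\cdot,E)$, $u=\sqrt a\,\varphi_\sigma$ and $v=\varphi_\lambda$. Then $\|u\|_{L^2(\mathbb R_+)}=1$ and $v\notin L^2$. Define
$$A=\int_x^\infty u^2,\qquad B=1+b\int_0^xv^2,\qquad C=\int_0^xuv,$$
$$W=AB+bC^2,\qquad p=q-2(\log W)''.$$
The function $W$ is positive and three times continuously differentiable. Near $0$ we have $W=1+O(x^3)$, so $p(0)=q(0)$.

**Step 1: behaviour of $u$ and $v$.** We claim that, as $x\to\infty$,
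$$y_-:=u'/u=-x+O(1/x),\qquad y_+:=v'/v=x+O(1/x).\tag{14}$$
Since $x^2+q\to\infty$, each nonzero real solution is, up to sign, eventually positive, convex and monotone. If it decreases, its second derivative is integrable, and the equation puts it in $L^1\cap L^\infty\subset L^2$. So eventually $|u|$ decreases and $|v|$ increases.

A solution $f$ at energy $E$ satisfies
$$\big(e^{\pm x^2/2}(f'\mp xf)\big)'=e^{\pm x^2/2}(q-E\mp1)f.$$
For $u$, take the lower signs and integrate over $[x,\infty)$. For $v$, take the upper signs and integrate over $[X,x]$, with $X$ fixed and large. Monotonicity and the boundedness of $q$ give (14).

The estimate for $y_+$ holds uniformly for complex $\lambda$ near the given value $\lambda_0$. Indeed, $\varepsilon=y_+-x$ satisfies
$$\varepsilon'=-2x\varepsilon-\varepsilon^2+q-\lambda-1.$$
Choose $\Gamma$ so that $|q-\lambda-1|\le\Gamma$ near $\lambda_0$, and so that $x|\varepsilon|<\Gamma$ for large $x$ when $\lambda=\lambda_0$. At a large $x$ where $x|\varepsilon|=\Gamma$, we have
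$$(x|\varepsilon|)'\le-\Gamma x+(\Gamma+\Gamma^2)/x<0.$$
So if $x|\varepsilon|<\Gamma$ at one fixed large point, this inequality persists beyond it. At that point it holds for all $\lambda$ near $\lambda_0$, by continuity.

**Step 2: $p\in\mathbf H$, with analytic dependence.** The following estimates hold for large $x$, uniformly for complex $(\lambda,b)$ near the given pair.

By (14) and the Riccati equation, $y_\pm'=O(1)$. The Wronskian identity gives $(\sigma-\lambda)C=uv(y_+-y_-)$, so $|C|\asymp x|uv|$. The function $\omega=C'/C=uv/C$ satisfies $\omega'=(y_++y_-)\omega-\omega^2$. Therefore
$$\omega=O(x^{-1}),\qquad\omega'=O(x^{-2}),\qquad\omega''=O(x^{-1}).$$
These bounds and (14) give, for $0\le j\le3$,
$$|A^{(j)}|\lesssim x^{j-1}u^2,\qquad|B^{(j)}|\lesssim x^{j-1}|v|^2,\qquad|(C^{-2})^{(j)}|\lesssim x^{-2}|uv|^{-2}.$$
Hence $G=AB/C^2$ satisfies $G^{(j)}=O(x^{j-4})$. Since $W=C^2(b+G)$, we obtain
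$$p-q=-4\omega'-2(\log(b+G))''=O(x^{-2}),\qquad(p-q)'=O(x^{-1}).$$
On the remaining compact interval, $W$ stays away from zero by continuity. So $p\in\mathbf H$, and its norm is bounded on a complex neighbourhood of $(\lambda,b)$. Each value $p(x)$ is analytic in $(\lambda,b)$, so the analyticity criterion applies.

**Step 3: the spectral measure.** Consider any continuous real potential $V$, with solutions $\varphi_E$ normalized as above, and put $I_{EF}=\int_0^x\varphi_E\varphi_F$. Suppose that $\eta=1+cI_{\gamma\gamma}>0$ for some real $c,\gamma$. Direct differentiation shows that
$$\tilde\varphi_E=\varphi_E-c\,\varphi_\gamma I_{\gamma E}/\eta$$
are the normalized solutions for the potential $V-2(\log\eta)''$, and that
$$\tilde I_{EF}=I_{EF}-c\,I_{\gamma E}I_{\gamma F}/\eta.\tag{15}$$

First take $V=x^2+q$ and $(\gamma,c)=(\lambda,b)$, so that $\eta=B\to\infty$. If $\varphi_E\in L^2$, then $I_{\lambda E}=o(\sqrt B)$: split the integral at a large fixed point and apply Cauchy–Schwarz. By (15), the transformed eigenfunctions keep their norms and remain orthogonal. Also $\tilde I_{\lambda E}=I_{\lambda E}/B$ for all $E$. So $\tilde\varphi_\lambda$ is orthogonal to them and has squared norm $1/b$.

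Transform again, now with $(\gamma,c)=(\sigma,-a)$. This time
$$\eta=1-a\tilde I_{\sigma\sigma}=a\int_x^\infty\tilde\varphi_\sigma^2=W/B,$$
so the resulting potential is $x^2+p$. Let $E\ne\sigma$ be an old eigenvalue, or let $E=\lambda$. Orthogonality and Cauchy–Schwarz give
$$\tilde I_{\sigma E}^2=\Big(\int_x^\infty\tilde\varphi_\sigma\tilde\varphi_E\Big)^2=o(\eta).$$
By (15), the norm of the solution at $E$ is unchanged.

The weight of an eigenvalue is the inverse squared norm of its normalized solution. So $\rho_p$ has all the asserted atoms. It has no others: by Proposition 3, both $T_D(p)$ and $T_D(q)$ have exactly $k$ eigenvalues below $4k+1$ for every large $k$. ∎

## 6. Proof of the theorem

We already know that $\Phi$ is a real-analytic map into $\mathcal S_D\times\mathbb R\times\ell^2_{3/4}$. It is injective by Lemma 6, because $\Phi(q)$ determines $\rho_q$.

Let $Y_{\rm fin}\subset Y$ consist of the triples $(\mu,0,r)$ with $\mu$ and $r$ finitely supported, and let $Y_0$ be its closure. By Lemma 1(a), $Y_0$ contains $\ell^2_{3/4}\times\{0\}\times\ell^2_{3/4}$. By (13) and Proposition 3,
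$$\Phi=L+Z,\qquad L=MD,\qquad Z(q)=MK(q)+\big(0,0,Q(h(q))\big).$$
This decomposition has three properties.

- $L:\mathbf H\to Y$ is a linear isomorphism, by Lemmas 1(c) and 5(b).
- Each $dZ(q)$ is compact, because $\ell^2_s\subset\ell^2_{3/4}$ is a compact inclusion.
- $Z$ takes values in $Y_0$. Its first and third components lie in $\ell^2_{3/4}$. Its middle component is linear in $q$, since those of $\Phi$ and $L$ are. That component has zero derivative at $0$, since $dK(0)=0$, so it vanishes.

**$\Phi$ is a local isomorphism.** Fix $q$ and $n$. Use Lemma 7 to move the $n$-th atom of $\rho_q$ to a fixed point outside the spectrum. Use it again to move this atom to a position $\lambda$ near $\sigma_n(q)$, with weight $b$ near $e^{\nu_n(q)}$. We obtain an analytic family $p(\lambda,b)$ with
$$\Phi(p(\lambda,b))=\Phi(q)+\big((\lambda-\sigma_n(q))\mathbf 1_n,\ 0,\ (\log b-\nu_n(q))\mathbf 1_n\big),$$
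where $\mathbf 1_n$ is the $n$-th unit sequence. By injectivity, $p(\sigma_n(q),e^{\nu_n(q)})=q$. Differentiating there, for each $n$, shows that the range of $d\Phi(q)$ contains $Y_{\rm fin}$.

The operator $d\Phi(q)=L+dZ(q)$ is Fredholm of index zero. Its range is closed, so it contains $Y_0$. For any $y\in Y$,
$$y-d\Phi(q)L^{-1}y=-dZ(q)L^{-1}y\in Y_0.$$
Thus $d\Phi(q)$ is onto, hence invertible. The analytic inverse function theorem gives the local biholomorphic extensions. In particular, $\Phi(\mathbf H)$ is open.

**$\Phi$ is onto.** Let $y=(\mu,\alpha,r)\in\mathcal S_D\times\mathbb R\times\ell^2_{3/4}$. Let $\rho^*$ be the measure that these data define through (1), with $\alpha$ in place of $q(0)$.

The open set $\Phi(\mathbf H)$ contains the point $\Phi(L^{-1}y)\in y+Y_0$. It therefore meets $y+Y_{\rm fin}$. So there is $q\in\mathbf H$ with $q(0)=\alpha$ such that $\rho_q$ and $\rho^*$ differ only in their first $N$ atoms, for some $N$.

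By Lemma 7, move these $N$ atoms one at a time to distinct points to the left of both supports. Then move them one at a time to the positions and weights prescribed by $\rho^*$. The resulting $p\in\mathbf H$ has $p(0)=\alpha$ and $\rho_p=\rho^*$. Hence $\Phi(p)=y$. ∎

The theorem on even potentials, which [CK] takes as an input, now follows.

**Corollary** ([CKK2]). *The map $q\mapsto h(q)$ is a real-analytic isomorphism $\mathbf H\to\mathcal S$.*

*Proof.* By (13), this map and its derivatives are injective. The derivatives $D+dK(q)$ are Fredholm of index zero, so they are invertible. Given $h\in\mathcal S$, choose $q$ with $\Phi(q)=Mh+(0,0,Q(h))$. By the residue computation in Lemma 4, the Herglotz functions $m_q$ and $c_0P_h$ have the same poles and residues. Their difference is affine, and it vanishes by (10) and (12). So their zeros also agree, and $h=h(q)$. ∎

## References

[B] C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* 218 (2001), 131–132.

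[C] D. Chelkak, The asymptotics of spectral data of the harmonic oscillator perturbed by a potential, *Zap. Nauchn. Sem. POMI* 303 (2003), 223–271.

[CK] D. Chelkak, E. Korotyaev, The inverse problem for perturbed harmonic oscillator on the half-line with a Dirichlet boundary condition, *Ann. Henri Poincaré* 8 (2007), 1115–1150. Numbering refers to arXiv:math/0607813.

[CK0] D. Chelkak, E. Korotyaev, The inverse problem for perturbed harmonic oscillator on the half-line, arXiv:math-ph/0508056.

[CKK1] D. Chelkak, P. Kargaev, E. Korotyaev, An inverse problem for an harmonic oscillator perturbed by potential: uniqueness, *Lett. Math. Phys.* 64 (2003), 7–21.

[CKK2] D. Chelkak, P. Kargaev, E. Korotyaev, Inverse problem for harmonic oscillator perturbed by potential, characterization, *Comm. Math. Phys.* 249 (2004), 133–196.

[E] D. M. Elton, Asymptotics for the eigenvalues of the harmonic oscillator with a quasi-periodic perturbation, arXiv:math/0312110.

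[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[GL] I. M. Gelfand, B. M. Levitan, On the determination of a differential equation from its spectral function, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 309–360.

[GT] F. Gesztesy, G. Teschl, On the double commutation method, *Proc. Amer. Math. Soc.* 124 (1996), 1831–1840.

[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[L] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, American Mathematical Society, 1964.

[LG] B. M. Levitan, M. G. Gasymov, Determination of a differential equation by two of its spectra, *Russian Math. Surveys* 19:2 (1964), 1–63.

[PT] J. Pöschel, E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.

[T] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., American Mathematical Society, 2014.
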